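\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\P}{{\mathbf P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bA}{\mathbf A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Locally Optimal Estimation of the Spectral Gap]{Estimating the Spectral Gap of a Reversible Markov Chain\\ at the Locally Optimal Rate}
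\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We wish to estimate the spectral gap $\gamma$ of an unknown reversible Markov chain, to relative error $\ep$, from a single trajectory. Levin and Peres \cite{LP} proved that $\tilde O(1/(\pi_\star\gamma\ep^2))$ steps suffice, where $\pi_\star$ is the least stationary probability. We show that $\tilde O(T_\ep)$ steps suffice, where $T_\ep=h+\gamma\rho_\ep$. Here $h$ is the largest mean hitting time from stationarity, and $\rho_\ep$ is the norm of the entrywise square of the resolvent at $(1-\ep)\gamma$. For every lazy chain and every $\ep$, we prove a local minimax lower bound that matches this up to logarithmic factors. The quantity $T_\ep$ never exceeds $2/(\pi_\star\gamma\ep^2)$, and it can be polynomially smaller even than $h/\ep^2$. On the hypercube with $n$ vertices, $\tilde O(n)$ steps give relative error $n^{-1/2}$.
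\end{abstract}
\maketitle

\section{Introduction}

Let $\{X_s\}$ be an irreducible and reversible Markov chain on $n\ge2$ states, with transition matrix $P$ and stationary distribution $\pi$, and put $\pi_\star=\min_x\pi(x)$. Write $0=\gamma_1<\gamma_2\le\dots\le\gamma_n$ for the eigenvalues of $L=I-P$, and $f_1,\dots,f_n$ for a corresponding real orthonormal basis of $L^2(\pi)$. The \emph{spectral gap} is $\gamma=\gamma_2$. If $P$ has no negative eigenvalues, then $1/\gamma$ determines the mixing time up to a factor of order $\log(1/\pi_\star)$; see \cite{LPW}.

How long must the chain be watched before $\gamma$ is known to relative error $\ep$? Hsu, Kontorovich and Szepesv\'ari \cite{HKS} obtained the bound $\tilde O(1/(\pi_\star\gamma^3))$ for constant $\ep$.\footnote{The notation $\tilde O$ hides a polynomial in the logarithms of $n$, $1/\pi_\star$, $1/\gamma$, $1/\ep$ and $1/\delta$, where $\delta$ is the failure probability. The letters $C$ and $c$ denote positive universal constants, which may change from line to line.} Levin and Peres \cite{LP} improved it to $\tilde O(1/(\pi_\star\gamma\ep^2))$, and the two papers were combined in \cite{HKLPSW}. Later work treats nonreversible chains \cite{WK1,WK2}, continuous chains \cite{KKA}, and the cost of computation \cite{CT}. The lower bounds in \cite{HKS,WK1} come from specially constructed chains. They leave open how many steps a given chain requires.

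We answer this question up to logarithmic factors. A kernel $K$ acts by $Ku(x)=\sum_yK(x,y)u(y)\pi(y)$, and $K^{\circ2}$ denotes the kernel $K(x,y)^2$. Let $\tau_x$ be the hitting time of $x$, and define
\[
h=\max_x\E_\pi\tau_x=\max_x\sum_{j\ge2}\frac{f_j(x)^2}{\gamma_j},\qquad
K_\ep(x,y)=\sum_{j\ge2}\frac{f_j(x)f_j(y)}{\gamma_j-(1-\ep)\gamma}.
\]
The formula for $h$ and the bound $\max_{x,y}\E_y\tau_x\le2h$ are standard \cite[Chapter 10]{LPW}. Let $\rho_\ep$ be the operator norm of $K_\ep^{\circ2}$ on $L^2(\pi)$, and set
\[
T_\ep=T_\ep(P)=h+\gamma\rho_\ep .
\]

\begin{thm}\label{thm:upper}
There is a randomized estimator $\tilde\gamma$, based on $\{X_s\}_{s=0}^t$, with the following property. For every irreducible reversible chain, every initial distribution and all $\ep,\delta\in(0,1)$, if
\[
t\ge C\,T_\ep\,\mathcal L,\qquad\text{where}\quad
\mathcal L=\log\frac{16T_\ep}{\delta}\Bigl(\log\log\frac{16T_\ep}{\delta}\Bigr)^2,
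\]
then $|\tilde\gamma/\gamma-1|\le\ep$ with probability at least $1-\delta$.
\end{thm}

The estimator is not told $\ep$, $\delta$ or $T_\ep$. Bounding $\rho_\ep$ by the largest row sum, and using $\gamma_j-(1-\ep)\gamma\ge\ep\gamma_j$, gives
\begin{equation}\label{eq:compare}
T_\ep\le h+\gamma\max_x\sum_{j\ge2}\frac{f_j(x)^2}{(\gamma_j-\gamma+\ep\gamma)^2}\le\frac{2h}{\ep^2}\le\frac{2}{\pi_\star\gamma\ep^2}.
\end{equation}
So Theorem \ref{thm:upper} contains the $\tilde O$ bound of \cite{LP}. For a transitive chain the row sums are equal, and
\[
T_\ep=\sum_{j\ge2}\Bigl(\frac1{\gamma_j}+\frac{\gamma}{(\gamma_j-\gamma+\ep\gamma)^2}\Bigr).
\]
Thus the factor $\ep^{-2}$ is paid only for eigenvalues close to $\gamma$. For lazy simple random walk on $n$ vertices, the orders of magnitude are as follows.
\[
\begin{array}{l|c|c}
 &1/(\pi_\star\gamma\ep^2)&T_\ep\\ \hline
\text{complete graph}&n/\ep^2&n/\ep^2\\
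\text{cycle}&n^3/\ep^2&n^2/\ep^2\\
\text{three-dimensional torus}&n^{5/3}/\ep^2&n+n^{2/3}/\ep^2\\
\text{hypercube}&(n\log n)/\ep^2&n+(\log n)^2/\ep^2
\end{array}
\]

Our second theorem shows that $T_\ep$ is the right quantity for each chain. A lower bound at a single $P$ is impossible, since an estimator could always output $\gamma(P)$. We therefore require success on the chains that are close to $P$ and essentially no harder than $P$. A chain is \emph{lazy} if $P(x,x)\ge1/2$ for all $x$.

\begin{thm}\label{thm:lower}
Let $P$ be lazy, irreducible and reversible, let $\ep\in(0,1)$, and put $\cK=(C+\log(n/\ep))^{1000}$. Suppose that $T_\ep\ge\cK^3h$. Then there is $\Delta\in[\ep,1/2]$ with the following property. Let $\mathcal N$ be the set of reversible $P'$ such that
\begin{gather*}
|P'(x,y)-P(x,y)|\le\cK\sqrt{h/T_\ep}\;P(x,y)\quad\text{for all }x,y,\\
(1-\Delta)\gamma\le\gamma(P')\le\gamma,\qquad T_\Delta(P')\le\cK\,T_\ep(P).
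\end{gather*}
For every initial distribution and every (possibly randomized) estimator $\hat\gamma$ based on $t\le T_\ep(P)/\cK$ steps, there is $P'\in\mathcal N$ under which $|\hat\gamma/\gamma(P')-1|>\Delta/\cK$ with probability at least $0.4$.
\end{thm}

Since $T_{\Delta/\cK}\le\cK^2T_\Delta$, Theorem \ref{thm:upper} achieves error $\Delta/\cK$ on all of $\mathcal N$ with $\tilde O(T_\ep(P))$ steps, so the two bounds match. In the remaining range $T_\ep<\cK^3h$, the quantities $T_\ep$ and $h$ agree up to logarithms. There the elementary Proposition \ref{prop:hit} supplies the lower bound, by changing one row of $P$.

To prove Theorem \ref{thm:upper}, we multiply each observed transition by a random complex weight. The weights make every polynomial in the empirical matrix unbiased, and $\gamma$ is read off from the pseudospectrum of that matrix. Removing bias by complex noise goes back, for Gaussian data, to Stefanski \cite{St}. Chen, Cheng and Fan \cite{CCF} showed that asymmetric noise reduces the bias of the eigenvalues of low-rank matrices. Here no rank or eigenvalue separation assumption is needed.

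To prove Theorem \ref{thm:lower}, we add independent random perturbations to $P$, with strengths given by Chebyshev nodes. The data see essentially only the low power sums of the strengths, while the gap sees the largest strength. Moment matching is a classical source of lower bounds \cite{LNS}. Chebyshev nodes and matched power sums have been used for spectrum estimation in \cite{KV,FOW}.

\section{Proof of Theorem \ref{thm:upper}}

We write $\ip uv=\sum_x\pi(x)u(x)v(x)$, without conjugation, and $\|u\|$ for the norm in $L^2(\pi)$. Let $\iota_x=1_{\{x\}}/\pi(x)$, so that $\ip{\iota_x}u=u(x)$. The letter $e$ always denotes an ordered pair $(x,y)$ of states, possibly equal. Put
\[
Q_e=\pi(x)P(x,y),\qquad\nabla_eu=u(x)-u(y),\qquad\cE(u)=\tfrac12\sum_eQ_e|\nabla_eu|^2 .
\]
Expanding the square shows that, for real $w$ and complex $g$,
\begin{equation}\label{eq:carre}
\sum_eQ_e\,w(x)|\nabla_eg|^2=2\re\ip{w\bar g}{Lg}-\ip{Lw}{|g|^2}.
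\end{equation}
Note that $h\ge1/\gamma\ge1/2$. If $\tau_x^+$ is the first positive time at $x$, then
\[
n\le1/\pi_\star\le\max_{x,y}\E_y\tau_x^+\le1+2h\le4h.
\]

Both theorems use the next two lemmas. The first is standard; compare \cite{KKLV}.

\begin{lem}\label{lem:visits}
With probability at least $1-Cn\exp(-ct/h)$, every state $x$ is visited between $t\pi(x)/2$ and $2t\pi(x)$ times during $[0,t)$.
\end{lem}

\begin{proof}
We may assume $t\ge Ch$. Since $\tau^k\le k\sum_{s<\tau}(\tau-s)^{k-1}$, the Markov property and induction give
\begin{equation}\label{eq:kac}
\E_y(\tau_x^+)^k\le k!\,(4h)^{k-1}\E_y\tau_x^+ .
\end{equation}
The $m$th positive time at $x$ is a sum of $m$ independent variables of this kind, and has mean $m/\pi(x)+O(h)$. For $m\le3t\pi(x)$, Bernstein's inequality puts it within $t/8$ of its mean, except with probability $2\exp(-ct/h)$. Take $m=\lceil t\pi(x)/2\rceil$ and $m=\lfloor2t\pi(x)\rfloor$.
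\end{proof}

Call independent complex variables $(Z_e)$ \emph{circular with intensities} $(\mu_e)$ if the joint cumulant of $i$ copies of $Z_e$ and $j$ copies of $\bar Z_e$ vanishes when $ij=0$, and always has modulus at most $4^{i+j}\mu_e$. For an array $F(e_1,\dots,e_D)$ and a partition $\mathcal P$ of $\{1,\dots,D\}$, let
\[
\|F\|_{\mathcal P}^2=\sum|F(e_1,\dots,e_D)|^2\prod_{B\in\mathcal P}\mu_{e_B},
\]
where the sum is over tuples that take a constant value $e_B$ on each block $B$.

\begin{lem}\label{lem:moment}
Let $(Z_e)$ be circular. If $\|F\|_{\mathcal P}^2\le\beta^{2D-|\mathcal P|}$ for all $\mathcal P$, and $D\beta\le1$, then
\[
\E\Bigl|\sum F(e_1,\dots,e_D)Z_{e_1}\cdots Z_{e_D}\Bigr|^2\le(128D\beta)^D .
\]
\end{lem}

\begin{proof}
Expand the square and express moments by cumulants. A partition of the $2D$ factors contributes only if the indices are constant on its blocks, and each block contains both a conjugated and an unconjugated factor. Such a partition with $b$ blocks consists of two partitions of $\{1,\dots,D\}$ into $b$ blocks, and a bijection between their blocks. There are at most $(2^DD^{D-b})^2D^b$ choices. By Cauchy--Schwarz, each contributes at most $16^D\beta^{2D-b}$. The total is at most $64^D\sum_{b=1}^D(D\beta)^{2D-b}$.
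\end{proof}

We now define the estimator, taking $t$ even. Let $m_x$ be one eighth of the number of visits to $x$ during $[0,t/2)$. Draw independent Poisson variables $M_x$ with means $m_x$. Let $Y_{x,i}$ be the state that follows the $i$th visit to $x$ from time $t/2$ on. Draw independent copies $\xi_{x,i}$ of $\xi=2\exp(\mathrm i\varphi)$, where the angle $\varphi$ has density proportional to $1+\cos\varphi$. Thus
\begin{equation}\label{eq:xi}
\E\xi=1,\qquad\E\xi^k=0\quad(k\ge2).
\end{equation}
Define
\[
\tilde Lu(x)=\frac1{m_x}\sum_{i=1}^{M_x}\xi_{x,i}\bigl(u(x)-u(Y_{x,i})\bigr).
\]
This operator acts on complex functions modulo constants, a space to which we give the norm $\min_{a\in\mathbb C}\|u-a\|_\infty$. In the corresponding operator norm, set
\begin{equation}\label{eq:est}
\tilde\gamma=\min\bigl\{\re z:\ \|(\tilde L-z)^{-1}\|\ge t\bigr\},
\end{equation}
the norm being infinite at an eigenvalue. If some $m_x$ is zero, or a required $Y_{x,i}$ has not been seen by time $t$, put $\tilde\gamma=0$.

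For the analysis we let the chain run forever. Given the first half of the path, the $Y_{x,i}$ are then independent with laws $P(x,\cdot)$. Hence $W=\tilde L-L$ has the form
\[
Wu=\sum_eZ_e\,\frac{\pi(x)}{m_x}\,(\nabla_eu)\,\iota_x,\qquad
Z_e=\sum_{i\le M_x:\,Y_{x,i}=y}\xi_{x,i}-\mu_e,\qquad\mu_e=m_xP(x,y).
\]
The $Z_e$ are independent centered compound Poisson variables. Their cumulants of order $i+j\ge2$ are $\mu_e\E\xi^i\bar\xi^j$, so they are circular by \eqref{eq:xi}.

For complex $z\notin\{\gamma_2,\dots,\gamma_n\}$, let
\[
R_z(x,y)=\sum_{j\ge2}\frac{f_j(x)f_j(y)}{\gamma_j-z},\qquad
\rho(z)=\max_{\|v\|=1}\sum_{j,k\ge2}\frac{|\ip v{f_jf_k}|^2}{|\gamma_j-z|\,|\gamma_k-z|}.
\]
Then $\rho(z)$ is the norm of the entrywise square of $\sum_{j\ge2}f_j(x)f_j(y)/|\gamma_j-z|$. In particular $\rho((1-\ep)\gamma)=\rho_\ep$. Expanding in the $f_j$ also shows that the kernel $|R_z(x,y)|^2$ has norm at most $\rho(z)$.

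Say that $z$ is \emph{$T$-regular} if $h+s\rho(z)\le T$, where $s=\max(\gamma,|z|)$. For such $z$, the \emph{test vectors} are $|\gamma-z|^{1/2}f_2$ and the functions $\iota_x/\sqrt T$.

\begin{prop}\label{prop:series}
Condition on a first half of the path for which $t\pi(x)/32\le m_x\le t\pi(x)/8$ for all $x$. Let $z$ be $T$-regular, and let $a,b$ be test vectors. If $t\ge CrT$ and $1\le k\le r$, then
\[
\P\bigl(|\ip b{R_z(WR_z)^ka}|>4^{-k}\bigr)\le\exp(-r).
\]
\end{prop}

\begin{lem}\label{lem:path}
Let $z$ be $T$-regular and $R=R_z$. Then $|R(x,y)|^2\le ChT$ for all $x,y$. For test vectors $a,b$ we have $|\ip b{Ra}|\le C$ and, for $j\ge1$,
\begin{equation}\label{eq:path}
\sum_{e_1,\dots,e_j}Q_{e_1}\cdots Q_{e_j}\,
\bigl|Rb(x_1)\,(\nabla_{e_1}R\iota_{x_2})\cdots(\nabla_{e_{j-1}}R\iota_{x_j})\,(\nabla_{e_j}Ra)\bigr|^2\le(CT)^j .
\end{equation}
\end{lem}

\begin{proof}
We sum over $e_1,e_2,\dots$ in turn, bounding each partial sum by a function from a suitable cone. Let $J=s(s+L)^{-1}$, a positive definite Markov kernel. Put
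\[
\mathcal C=\{Jv:v\ge0\},\qquad\|w\|_J=\|J^{-1/2}w\|\ge\|w\|.
\]
The kernel $G=R_{-s}$ satisfies $J(x,y)=1+sG(x,y)$ and $|G(x,y)|\le h$. Since $sh\ge1$, we get $\|J^{1/2}\iota_x\|^2=J(x,x)\le2sh$. Therefore
\begin{equation}\label{eq:sup}
\|w\|_\infty\le\sqrt{2sh}\,\|w\|_J .
\end{equation}

The resolvent identity gives $R=G+\vartheta JG+\vartheta^2JRJ$, where $\vartheta=(z+s)/s$ has modulus at most $2$. Also $sG(x,y)^2\le h(1+J(x,y))$. By Jensen's inequality, entrywise,
\[
s|R|^{\circ2}\le CY,\qquad\text{where }Y=h(\mathbf 1+J+J^2)+sJ|R|^{\circ2}J .
\]
Here $\mathbf 1$ is the constant kernel and $|R|^{\circ2}$ is the kernel $|R(x,y)|^2$. The operator $Y$ maps nonnegative functions into $\mathcal C$. Regularity gives $\|J^{-1/2}YJ^{-1/2}\|\le3T$, so $\|Yv\|_J\le3T\|J^{1/2}v\|$. In particular $\|Y\iota_x\|_J\le CT\sqrt{sh}$, and \eqref{eq:sup} yields $|R(x,y)|^2\le ChT$.

Next, for each test vector $b$,
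\begin{equation}\label{eq:start}
|Rb|^2\le w_0\quad\text{for some }w_0\in\mathcal C\text{ with }\|w_0\|_J\le C\sqrt{T/s}.
\end{equation}
For $b=\iota_x/\sqrt T$, take $w_0=CY\iota_x/(sT)$. For $b=|\gamma-z|^{1/2}f_2$, take $w_0=4J(f_2^2)/|\gamma-z|$. This works because $f_2=(1+\gamma/s)Jf_2$ and
\begin{equation}\label{eq:f4}
\|f_2^2\|\le|\gamma-z|\sqrt{\rho(z)}\le|\gamma-z|\sqrt{T/s}.
\end{equation}
By \eqref{eq:sup} and \eqref{eq:start}, $|\ip b{Ra}|\le C$ when one of $a,b$ is some $\iota_y/\sqrt T$. In the remaining case it equals $1$.

Every $w\in\mathcal C$ satisfies $-Lw\le sw$. Apply \eqref{eq:carre} to $g=R\iota_y$, for which $Lg=zg+\iota_y-1$. Since $2|g|\le s|g|^2+h$, we obtain
\begin{equation}\label{eq:step}
\sum_{e_1}Q_{e_1}w(x_1)|\nabla_{e_1}R\iota_y|^2\le2w(y)|R(y,y)|+4s\ip w{|g|^2}+h\ip w1\le w'(y),
\end{equation}
where $w'=CTw+CYw$. This function lies in $\mathcal C$, and $\|w'\|_J\le CT\|w\|_J$. Moreover, for every test vector $a$,
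\begin{equation}\label{eq:end}
\sum_eQ_ew(x)|\nabla_eRa|^2\le C\sqrt{sT}\,\|w\|_J .
\end{equation}
For $a=\iota_y/\sqrt T$ this follows from \eqref{eq:step} and \eqref{eq:sup}. For the other test vector it follows from \eqref{eq:carre} and \eqref{eq:f4}. To get \eqref{eq:path}, use \eqref{eq:start}, then \eqref{eq:step} a total of $j-1$ times, and then \eqref{eq:end}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:series}]
Let $R=R_z$, $p=\lceil r/k\rceil$ and $D=pk\in[r,2r]$. Expanding each $W$ writes $\ip b{R(WR)^ka}^p$ as $\sum F(e_1,\dots,e_D)Z_{e_1}\cdots Z_{e_D}$. We bound $\|F\|_{\mathcal P}$ for a partition $\mathcal P$ with $q$ blocks.

Form a directed multigraph whose vertices are the blocks and one extra root. Each of the $p$ factors contributes a closed walk, which leaves the root, visits the blocks of its $k$ positions in order, and returns to the root. A block with value $(x,y)$ has incoming vector $\iota_x$ and outgoing vector $\iota_x-\iota_y$. The root has incoming vector $a$ and outgoing vector $b$. Give an arc the weight $\ip u{Rv}$, where $u$ is the outgoing vector of its tail and $v$ is the incoming vector of its head. Then $F$ is the product of the arc weights and of $D$ factors $\pi(x)/m_x\le32/t$.

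The graph is strongly connected, so its arcs can be partitioned into a sequence of \emph{ears}. To do this, start with the root as the only old vertex. Repeatedly take an unused arc leaving an old vertex, follow it by a shortest path back to the old vertices, and declare the interior vertices of the resulting path old.

Sum over the values of the interior vertices one ear at a time, in reverse order. At each stage these values occur only in the current ear. Since $\mu_e\le tQ_e$, Lemma \ref{lem:path} bounds the sum for an ear with $j\ge0$ interior vertices by $C(CtT)^j$, times a factor $4T$ for each end of the ear that is not the root. This bound is uniform in the values at the ends.

There are at most $2D$ ears. A block $B$ is interior to exactly one ear, and occurs $2|B|-2$ times as an end. Hence
\[
\|F\|_{\mathcal P}^2\le C^Dt^{-2D}(tT)^qT^{2D-2q}\le(CT/t)^{2D-q}.
\]
By Lemma \ref{lem:moment} and Markov's inequality, the probability in question is at most $(CDT/t)^D\le\exp(-r)$.
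\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $\Lambda=2\log\log t$, $T=C\Lambda^2T_\ep$ and $r=\lceil C\log(t/\delta)\rceil$. The hypothesis ensures that $t/(rT)$ exceeds any given constant. Let
\[
\mathcal R=\{z:|\re z-\gamma|\le\ep\gamma,\ |\im z|\le\ep\gamma/\Lambda\}.
\]
Let $\mathcal Z$ consist of the two horizontal sides of $\mathcal R$, together with $\{|z|\le9,\ \re z\le(1-\ep)\gamma\}$.

Every $z\in\mathcal Z$ is $T$-regular. If $|z|\le3\gamma$, this follows from $\gamma_j-\gamma+\ep\gamma\le(1+2\Lambda)|\gamma_j-z|$. If $s=|z|>3\gamma$, then $\re z\le\gamma$, so $|\gamma_j-z|^2\ge s\gamma_j$. Bounding $\rho(z)$ by the largest row sum then gives $s\rho(z)\le h$.

By Lemma \ref{lem:visits}, applied to both halves of the path, and a Poisson tail bound, the following hold with probability at least $1-\delta/2$: the $m_x$ are as in Proposition \ref{prop:series}, we have $M_x\le2m_x$ for all $x$, and all required transitions are observed. Then $\tilde L$ and $W$ have norms at most $8$ and $10$ on $\ell^\infty$.

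Take a $t^{-3}$-net of $\mathcal Z$ with $O(t^6)$ points. Outside a further event of probability $\delta/2$, the bound $4^{-k}$ of Proposition \ref{prop:series} holds at all net points, for all test vectors and all $k\le r$. We work on this event.

At a net point, with $R=R_z$, the kernel of $R(WR)^k$ is bounded by $CT4^{-k}$ for $0\le k\le r$. The same bound holds for its norm on $\ell^\infty$. So $(RW)^{r+1}$ has norm at most $t^{-5}$. Modulo constants,
\[
(\tilde L-z)^{-1}=(I+RW)^{-1}R=\bigl(I-(-RW)^{r+1}\bigr)^{-1}\sum_{k=0}^r(-1)^kR(WR)^k ,
\]
and this operator has norm at most $CT$. Define
\[
g(z)=(\gamma-z)\ip{f_2}{(\tilde L-z)^{-1}f_2}-1 .
\]
Since $\|f_2\|_\infty\le\sqrt t$, at net points we have $|g(z)|\le\sum_{k\ge1}4^{-k}+O(t^{-3})$. By the resolvent identity these bounds extend from the net to
\begin{equation}\label{eq:onZ}
\|(\tilde L-z)^{-1}\|\le CT<t\quad\text{and}\quad|g(z)|\le\tfrac12\qquad\text{for all }z\in\mathcal Z.
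\end{equation}
The resolvent has norm at most $1$ when $|z|>9$. Hence $\tilde\gamma\ge(1-\ep)\gamma$.

Suppose that $\tilde\gamma>(1+\ep)\gamma$. By \eqref{eq:est}, $g$ is then analytic on $\mathcal R$, with $|g|\le t^2$ there and $g(\gamma)=-1$. Seen from the center $\gamma$, the vertical sides of $\mathcal R$ have harmonic measure $\omega\le C\exp(-\Lambda)=C/\log^2t$. Subharmonicity of $\log|g|$ and \eqref{eq:onZ} give
\[
0=\log|g(\gamma)|\le-(1-\omega)\log2+2\omega\log t<0,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

In this section $T=T_\ep$, $\rho=\rho_\ep$ and $\ell=C_0+\log(n/\ep)$, so that $\cK=\ell^{1000}$. We take $C_0$ large enough that $\ell$ dominates all other constants. By hypothesis,
\[
\kappa:=\sqrt{h/T}\le\ell^{-1500},\qquad T/2\le\gamma\rho\le T .
\]
By \eqref{eq:compare}, $\ep<1/4$. Let $\mathcal A=\{\ep,2\ep,4\ep,\dots\}\cap(0,1/2]$, so that $|\mathcal A|\le2\ell$. Fix an even integer $N\in[\ell,2\ell]$, and let $\eta=1-\cos(\pi/N)\in[\ell^{-2},5\ell^{-2}]$. (Inside a cosine, $\pi$ is the usual constant.)

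Let $\cH$ be the space of real functions of mean zero, with the positive definite forms
\[
\cE_\alpha(v)=\cE(v)-(1-\alpha)\gamma\|v\|^2\ge\alpha\gamma\|v\|^2 .
\]
Let $V$ be the span of the $f_j$ with $\gamma\le\gamma_j\le(1+1/\ell)\gamma$, and write $v_V$ for the orthogonal projection of $v$ on $V$. On the orthogonal complement of $V$ in $\cH$ we have $\cE\le2\ell\cE_\ep$.

A \emph{system} is an $\cE_\ep$-orthonormal family $\bu=(u_1,\dots,u_d)$ in $V$, which we also view as a function with values in $\mathbb R^d$. Put $w_\bu=\sum u_i^2$ and $\omega_\bu=\sum u_iLu_i$. Define
\[
I(\bu,v)=\sum_eQ_e\bigl(w_\bu(x)+w_\bu(y)\bigr)\bigl(\tfrac12(\nabla_ev)^2+\gamma v(x)^2\bigr),\qquad I(\bu,\bv)=\sum_jI(\bu,v_j).
\]

We shall change the conductances $Q_e$ in two stages. The first is deterministic and depends on a system $\bu$. To first order, it replaces $\cE_\alpha$ by $\cF_\alpha$, where
\[
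\cF_\alpha=\cE_\alpha+\cM,\qquad\cM(v)=\frac{I(\bu,v)}T,\qquad\nu_e=\frac{w_\bu(x)+w_\bu(y)}T .
\]
The second stage multiplies by $\exp S(x,y)$, for a random symmetric kernel $S$ whose size is controlled by $\nu_e$. To first order, this subtracts the form
\[
B_S(u,v)=\sum_eQ_eS(x,y)\bigl(\gamma u(x)v(x)-\tfrac12\nabla_eu\,\nabla_ev\bigr).
\]
Let $\lambda_\alpha(S)$ be the positive part of $\max_{v\in\cH\setminus\{0\}}B_S(v,v)/\cF_\alpha(v)$. Write $u\odot v$ for the kernel $\frac12(u(x)v(y)+v(x)u(y))$.

\begin{prop}\label{prop:priors}
There are a system $\bu$, numbers $\lambda(\alpha)\ge0$ for $\alpha\in\mathcal A$ with $\lambda(\ep)\ge\ell^{-241}$, and random symmetric kernels $S^0,S^1$ with the following properties.
\begin{enumerate}[(a)]
\item For $i=0,1$, with probability at least $0.99$, for all $e$ and all $\alpha\in\mathcal A$,
\[
|S^i(x,y)|\le\ell^3\nu_e,\qquad|\lambda_\alpha(S^i)-(1-i\eta)\lambda(\alpha)|\le\ell^{-3}\lambda(\ep).
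\]
\item Let $0\le\sigma\le\ell^{250}$ and $0\le\mu_e\le9TQ_e/\cK$. Given $S^i$, draw independent Poisson counts with means $\mu_e\exp(\sigma S^i(x,y)-\sigma S^i(x,x))$. The unconditional laws of the counts for $i=0$ and $i=1$ are within $0.01$ in total variation.
\end{enumerate}
\end{prop}

The proof needs three lemmas. Let $\chi=\max\{\|g^2\|^2:g\in V,\ \cE_\ep(g)=1\}$.

\begin{lem}\label{lem:systems}
Let $\bu,\bv$ be systems of sizes $d,d'$, and write $w=w_\bu$ and $\omega=\omega_\bu$.
\begin{enumerate}[(a)]
\item We have $w\le C\kappa T$, $\|w\|\le\sqrt{\rho d}$, $\|\omega-\gamma w\|\le\gamma\sqrt{\rho d}/\ell$ and $I(\bu,\bv)\le C\gamma\rho\sqrt{dd'}$. If $d=d'=1$, then $\rho$ may be replaced by $\chi$.
\item For $v\in\cH$, we have $I(\bu,v)\le C\kappa T\cE(v)$ and $I(\bu,v)\le2I(\bu,v_V)+C\ell\kappa T\cE_\ep(v)$.
\item If $\|\omega-\gamma w\|\le\gamma\|w\|/100$, then $\sum_{i,j}B_{u_i\odot u_j}(u_i,u_j)\ge\gamma\|w\|^2/4$.
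\item There is a nonempty system with $\|w\|^2\ge\rho d/(3\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The point $(1-\ep)\gamma$ is $T$-regular. So Bessel's inequality and Lemma \ref{lem:path} give $w(x)\le K_\ep(x,x)\le C\kappa T$.

The functions $\phi_j=f_j/\sqrt{\gamma_j-\gamma+\ep\gamma}$, $j\ge2$, form an $\cE_\ep$-orthonormal basis of $\cH$. The formula for $\rho(z)$ says that the map $(X_{jk})\mapsto\sum X_{jk}\phi_j\phi_k$ has norm $\sqrt\rho$ from the Frobenius norm to $L^2(\pi)$. Apply it to $\sum u_i\otimes u_i$ and to $\sum u_i\otimes(L-\gamma)u_i$. Since $L-\gamma$ has norm at most $\gamma/\ell$ on $V$, this gives the next two bounds. For $d=1$, the versions with $\chi$ follow from $\|uv\|^2\le\|u^2\|\,\|v^2\|$.

We have $(\nabla_ew)^2\le2(w(x)+w(y))|\nabla_e\bu|^2$. Summing and using \eqref{eq:carre} gives $2\cE(w)\le8\ip w\omega-4\cE(w)$, that is,
\begin{equation}\label{eq:cacc}
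\cE(w)\le\tfrac43\ip w\omega .
\end{equation}
By \eqref{eq:carre} again,
\[
I(\bu,\bv)\le2\|w_\bu\|\,\|\omega_\bv\|+\sqrt{\cE(w_\bu)\cE(w_\bv)}+2\gamma\|w_\bu\|\,\|w_\bv\|,
\]
and the last claim of (a) follows.

(b) Use $w\le C\kappa T$ and $\gamma\|v\|^2\le\cE(v)$. For the second bound, apply the first to $v-v_V$.

(c) Put $d_{xy}=\bu(x)\cdot(\bu(x)-\bu(y))$. Then $d_{xy}-d_{yx}=\nabla_ew$ and $\sum_yP(x,y)d_{xy}=\omega(x)$. The sum in (c) equals
\[
\sum_eQ_e\bigl(\gamma w(x)(w(x)-d_{xy})+\tfrac12d_{xy}d_{yx}\bigr)
=\gamma\|w\|^2-\gamma\ip w\omega+\tfrac12\sum_eQ_ed_{xy}^2-\tfrac12\cE(w).
\]
Since $d_{xx}=0$ and $P$ is lazy, Cauchy--Schwarz gives $\frac12\sum_eQ_ed_{xy}^2\ge\|\omega\|^2$. By \eqref{eq:cacc}, the sum is therefore at least
\[
\gamma\|w\|^2\bigl(1-1.01(\gamma+\tfrac23)+0.98\gamma\bigr).
\]
This is at least $\gamma\|w\|^2/4$, because $\gamma\le1$.

(d) Split $K_\ep=K^V+K^\perp$ according to whether $f_j\in V$. Row sums show that $\gamma\|(K^\perp)^{\circ2}\|\le4\ell^2h$. Since $K_\ep^{\circ2}\le2(K^V)^{\circ2}+2(K^\perp)^{\circ2}$ entrywise, we get $\|(K^V)^{\circ2}\|\ge\rho/3$.

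Let $a\ge0$ be a unit Perron eigenfunction of $(K^V)^{\circ2}$. Let $s_1\ge s_2\ge\dots\ge0$ be the eigenvalues of the form $u\mapsto\ip a{u^2}$ on $(V,\cE_\ep)$. Then $\sum s_i^2=\ip a{(K^V)^{\circ2}a}\ge\rho/3$. As $\sum_{i\le n}1/i\le\ell$, some $d$ has $ds_d^2\ge\rho/(3\ell)$. The top $d$ eigenvectors form a system with $\|w\|\ge\ip aw\ge ds_d$.
\end{proof}

In the next two lemmas, $a_1,b_1,\dots,a_N,b_N$ are independent standard Gaussian vectors in $\mathbb R^d$, where $d\le n$. We write $\lambda^+$ for the positive part of the top eigenvalue of a symmetric matrix. The first lemma says that a sum of delocalized random perturbations behaves like its strongest term.

\begin{lem}\label{lem:max}
Consider at most $3n^2$ triples $z_k\in\mathbb R^{n-1}$, $p_k,q_k\in\mathbb R^d$, with $|p_k|,|q_k|\le1$. Put $r_k(a)=(a\cdot p_k)^2+(a\cdot q_k)^2$. Suppose that, for all unit vectors $a$ and $v$,
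\[
\sum_k(v\cdot z_k)^2\le1,\qquad\sum_k|z_k|^2r_k(a)\le\ell^{43},\qquad\sum_k(v\cdot z_k)^2r_k(a)\le C\ell^{-240}.
\]
Let $B_i=\sum_k(a_i\cdot p_k)(b_i\cdot q_k)z_kz_k^\top$. Then $\Var\lambda^+(B_1)\le\ell^{-200}$, and for all $c_1,\dots,c_N\in[-1,1]$,
\[
\E\Bigl|\lambda^+\Bigl(\sum_ic_iB_i\Bigr)-\max_i|c_i|\;\E\lambda^+(B_1)\Bigr|\le\ell^{-7}.
\]
\end{lem}

\begin{proof}
By Cauchy--Schwarz, the gradient of $\lambda^+(B_1)$ in $a_1$ has length at most $C\ell^{-120}\max_k|b_1\cdot q_k|$, and similarly for $b_1$. The Gaussian Poincar\'e inequality gives the variance bound.

We next show that $B_1B_2$ is small. Discard the $k$ with $z_k=0$, and let $\Gamma$ be the Gram matrix of the vectors $z_k\otimes p_k\otimes q_k$. Then
\[
\sum_l|\Gamma_{kl}|\,|z_l|\le\Bigl(\sum_l(z_k\cdot z_l)^2(p_k\cdot p_l)^2\Bigr)^{1/2}\Bigl(\sum_l|z_l|^2(q_k\cdot q_l)^2\Bigr)^{1/2}\le\ell^{-98}|z_k|.
\]
So $\|\Gamma\|\le\ell^{-98}$ by Schur's test, and
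\[
\E|B_2v|^2=\sum_{k,l}\Gamma_{kl}(v\cdot z_k)(v\cdot z_l)\le\ell^{-98}|v|^2 .
\]
By hypercontractivity, the $L^\ell$ norm of a vector-valued Gaussian polynomial of degree two is at most $\ell$ times its $L^2$ norm. Hence $M=\max_k|B_2z_k|/|z_k|$ satisfies $\E M\le C\ell^{-48}$. Also $\|B_2\|\le\max_k|a_2\cdot p_k|\,|b_2\cdot q_k|$, so $\E\|B_2\|\le C\ell$.

We use the matrix Gaussian series inequality \cite[Theorem 4.1.1]{Tr}. For fixed $d_1\times d_2$ matrices $H_j$ and independent standard Gaussians $g_j$, it states that
\[
\E\Bigl\|\sum g_jH_j\Bigr\|\le\sqrt{2\log(d_1+d_2)}\,\max\Bigl(\Bigl\|\sum H_jH_j^\top\Bigr\|,\Bigl\|\sum H_j^\top H_j\Bigr\|\Bigr)^{1/2}.
\]
Condition on $B_2$, and apply this to $B_1B_2$, first in $a_1$ and then in $b_1$. The conditional mean of $\|B_1B_2\|$ is at most $C\ell$ times the largest norm of four matrices $\sum_k\mathbf x_k\mathbf y_k^\top$. They are obtained from $\mathbf x_k=z_k$ and $\mathbf y_k=B_2z_k$ by tensoring each of $p_k,q_k$ onto one of the two sides.

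The squared norm of such a matrix is at most the product of the norms of the Gram matrices of $(\mathbf x_k)$ and $(\mathbf y_k)$. Tensoring with vectors of length at most $1$ does not increase the norm of a Gram matrix. If $\mathbf y_k$ receives $p_k$ or $q_k$, the two Gram norms are at most $1$ and $M^2\ell^{43}$. Otherwise they are at most $\ell^{-98}$ and $\|B_2\|^2$. It follows that $\E\|B_1B_2\|\le\ell^{-25}$. Thus $\vartheta=\max_{i\ne j}\|B_iB_j\|^{1/2}$ satisfies $\E\vartheta\le N\ell^{-12}$.

Put $U_i=c_iB_i$. We claim that
\[
\Bigl|\lambda^+\Bigl(\sum_iU_i\Bigr)-\max_i\lambda^+(U_i)\Bigr|\le N\vartheta .
\]
For the upper bound, $\sum U_i\preceq\sum U_i^+$, where $U_i^+$ is the positive part of $U_i$. The latter sum has the same norm as the block matrix with blocks $(U_i^+)^{1/2}(U_j^+)^{1/2}$. Its off-diagonal blocks have norm at most $\|U_i^+U_j^+\|^{1/2}\le\vartheta$. For the lower bound, a unit eigenvector $v$ of $U_i$ with eigenvalue greater than $\vartheta$ has $|U_jv|\le\vartheta$ for all $j\ne i$.

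Since $-B_i$ has the law of $B_i$, the claim and the variance bound finish the proof.
\end{proof}

For $\varphi\in[0,1]$ and $1\le i\le N$, let $c_i(\varphi)=\cos((\varphi+2i)\pi/N)$. Summing over roots of unity shows that $\sum_ic_i(\varphi)^k$ does not depend on $\varphi$ when $k<N$. On the other hand,
\begin{equation}\label{eq:nodes}
\max_i|c_i(0)|=1,\qquad\max_i|c_i(1)|=1-\eta .
\end{equation}

\begin{lem}\label{lem:hide}
Let $\beta=\ell^{-400}$ and $\mu_e\ge0$. Let $A_e$ be real symmetric $d\times d$ matrices of rank at most two, with $\|A_e\|\le\beta$ and $\|\sum_e\mu_eA_e^2\|\le\beta$. Put $\theta_e=\sum_ic_i(\varphi)\,a_i^\top A_eb_i$. Given $\theta$, draw independent Poisson counts $n_e$ with means $\mu_e\exp\theta_e$. The unconditional laws of the counts for $\varphi=0$ and $\varphi=1$ are within $0.01$ in total variation.
\end{lem}

\begin{proof}
Fix an event $E$ for the counts, and let $\psi(\theta)$ be its probability given $\theta$. Let $\bA=\sum_eA_e\,\partial/\partial\theta_e$, a matrix of commuting differential operators. We first show that, for fixed $a$, $b$ and $\theta$,
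\begin{equation}\label{eq:deriv}
|a^\top(\bA^{N-1}\psi)(\theta)\,b|\le|a|\,|b|\exp(N\|\theta\|_\infty/2)\,(128N\beta)^{(N-1)/2}.
\end{equation}

Let $\zeta$ have modulus $3$, and let its argument have density proportional to $u\mapsto1-2\sum_{k\ge1}3^{-k}\cos ku$. Then $\E\zeta^k=-1$ for all $k\ge1$. Let $Z_e$ be $n_e$ plus an independent compound Poisson variable, with rate $\mu_e\exp\theta_e$ and jumps distributed as $\zeta$. The cumulants of $Z_e$ are $\mu_e\exp(\theta_e)(1+\E\zeta^i\bar\zeta^j)$. So the $Z_e$ are circular, with intensities $\mu_e\exp\theta_e$.

The Poisson likelihood ratio gives $\psi(\theta+v)=\E[1_E\exp(\sum_ev_eZ_e)]$. Hence the left side of \eqref{eq:deriv} is at most the $L^2$ norm of $a^\top(\sum_eZ_eA_e)^Db$, where $D=N-1$. The coefficients of this polynomial satisfy $|F|\le|a|\,|A_{e_1}\cdots A_{e_D}b|$.

To bound $\|F\|_{\mathcal P}^2$, remove the matrices from the left, one at a time. If a position is the last in its block, sum over its value, at the cost of a factor $\beta\exp\|\theta\|_\infty$. Otherwise use $\|A_e\|^2\le\beta^2$. This gives
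\[
\|F\|_{\mathcal P}^2\le|a|^2|b|^2\exp(N\|\theta\|_\infty)\,\beta^{2D-|\mathcal P|},
\]
and Lemma \ref{lem:moment} proves \eqref{eq:deriv}.

Now let $\theta$ be random. For $|u|\le2N$ we have
\[
\E\exp(u\theta_e)=\prod_i\det(I-u^2c_i^2A_e^2)^{-1/2}\le2 .
\]
So $\E\exp(N\|\theta\|_\infty)\le4n^2$. The derivatives of $\psi$ of order at most $N$ are $O(\exp(N\|\theta\|_\infty))$, so we may integrate by parts. Doing so in $a_i$ and then in $b_i$ gives
\[
\E[a_i^\top(\bA^k\psi)b_i]=c_i\E[b_i^\top(\bA^{k+1}\psi)b_i]=c_i\E[\tr\bA^{k+1}\psi]+c_i^2\E[a_i^\top(\bA^{k+2}\psi)b_i].
\]
Iterating from $k=1$, we obtain
\[
\frac{\partial}{\partial c_i}\E\psi(\theta)=\sum_{j=1}^{N/2-1}c_i^{2j-1}\E[\tr\bA^{2j}\psi]+c_i^{N-2}\E[a_i^\top(\bA^{N-1}\psi)b_i].
\]
Multiply by $c_i'(\varphi)$ and sum over $i$. The trace terms cancel, because $\sum_ic_i^{2j}$ is constant for $2j<N$. Since $\sum_i|c_i'|\le4$, \eqref{eq:deriv} and Cauchy--Schwarz yield
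\[
\Bigl|\frac d{d\varphi}\E\psi(\theta)\Bigr|\le8n^2(128N\beta)^{(N-1)/2}\le0.01 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:priors}]
\emph{Case 1: $\gamma\chi\ge\ell^{-240}T$.} Let $\bu$ consist of one function $g$ attaining $\chi$. Put
\[
S^i=(1-i\eta)\,\frac{g\odot g}T,\qquad\lambda(\alpha)=\lambda_\alpha(S^0).
\]
Property (a) is immediate. Lemma \ref{lem:systems}(a) and (c) give $\cF_\ep(g)\le C$ and $B_{S^0}(g,g)\ge\gamma\chi/(4T)$. Hence $\lambda(\ep)\ge\ell^{-241}$.

The exponents in (b) are $-(1-i\eta)\sigma g(x)\nabla_eg/T=O(\sigma\kappa)$. So the relative entropy of the two laws is at most
\[
\frac{C\sigma^2}{T^2}\sum_e\mu_e\,g(x)^2(\nabla_eg)^2\le\frac{C\sigma^2I(g,g)}{\cK T}\le C\ell^{-500}.
\]
Pinsker's inequality gives (b).

\smallskip
\emph{Case 2: $\gamma\chi<\ell^{-240}T$.} Let $\bu$ be the system of Lemma \ref{lem:systems}(d), and let $d$ be its size. We first arrange the hypotheses of Lemma \ref{lem:max}.

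Fix $\alpha\in\mathcal A$, and identify $(\cH,\cF_\alpha)$ with Euclidean space. For each $e$ with $\nu_e>0$, multiply the three functionals $\nabla_ev$, $\sqrt\gamma\,v(x)$ and $\sqrt\gamma\,v(y)$ by $\sqrt{\nu_eQ_e/2}$. Represent all these functionals by vectors $z_k^\circ$. Then
\[
\sum_k(v\cdot z_k^\circ)^2=\cM(v)\le\cF_\alpha(v).
\]
Let $\Pi$ project onto the span of the eigenvectors of $\cM$ with eigenvalue at least $\ell^{-20}$, and put $z_k=\Pi z_k^\circ$.

Let $d'$ be the rank of $\Pi$. For $v$ in its range, Lemma \ref{lem:systems}(b) gives $\cM(v_V)\ge\frac13\ell^{-20}\cE_\ep(v)$. So $v\mapsto v_V$ is injective there. A system $\bv$ spanning the image satisfies
\[
\tfrac13\ell^{-20}d'\le I(\bu,\bv)/T\le C\sqrt{dd'}.
\]
Therefore $\sum_k|z_k|^2\le d'\le C\ell^{40}d$.

On the span of $\bu$, with inner product $\cE_\ep$, consider the nonnegative quadratic form
\[
\mathcal G(g)=\frac{I(\bu,g)+I(g,\bu)}T+\sum_{\alpha\in\mathcal A}\sum_k|z_k|^2\,\frac{g(x)^2+g(y)^2}{T\nu_e}.
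\]
Here $e=(x,y)$ is the pair belonging to $k$, and $z_k$ depends on $\alpha$. The trace of $\mathcal G$ is at most $C\ell^{41}d$. Diagonalize $\mathcal G$, and discard the at most $Cd/\ell^2$ eigenvectors with eigenvalue above $\ell^{43}$. By Lemma \ref{lem:systems}(a), applied to the discarded vectors, the remaining system $\bu'$ has
\[
\|w_{\bu'}\|\ge\sqrt{\rho d/(3\ell)}-C\sqrt{\rho d}/\ell\ge\sqrt{\rho d/(4\ell)}.
\]
In particular, $\bu'$ satisfies the hypothesis of Lemma \ref{lem:systems}(c).

Let $F_j=a_j\cdot\bu'$ and $F_j'=b_j\cdot\bu'$, with independent standard Gaussian vectors $a_j,b_j$. Define
\[
S^i=\frac1T\sum_{j=1}^Nc_j(i)\,F_j\odot F_j'\qquad(i=0,1).
\]
Gaussian tail bounds give $|S^i(x,y)|\le CN\ell\nu_e\le\ell^3\nu_e$ for all $e$, with probability at least $0.999$.

Let $B_j^\circ$ be the matrix of the form $B_{F_j\odot F_j'/T}$. Then
\[
B_j^\circ=\sum_k(a_j\cdot p_k)(b_j\cdot q_k)z_k^\circ z_k^{\circ\top},\qquad
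p_k=\pm\frac{\bu'(x)}{\sqrt{T\nu_e}},\quad q_k=\frac{\bu'(y)}{\sqrt{T\nu_e}},
\]
with the minus sign for the gradient functionals. Lemma \ref{lem:max} applies to $B_j=\Pi B_j^\circ\Pi$. Indeed, with $g=a\cdot\bu'$, the second sum in its hypothesis is at most $\mathcal G(g)\le\ell^{43}$. The third equals $I(g,\Pi v)/T$, which is at most $C\gamma\chi/T+C\ell\kappa$ by Lemma \ref{lem:systems}(a) and (b). Set $\lambda(\alpha)=\E\lambda^+(B_1)$.

By the choice of $\Pi$ and Cauchy--Schwarz,
\[
\|B_j^\circ-B_j\|\le2\ell^{-10}\max_k|a_j\cdot p_k|\,|b_j\cdot q_k|,
\]
and the right side has $L^2$ norm at most $C\ell^{-9}$. With Lemma \ref{lem:max} and \eqref{eq:nodes}, this gives
\begin{equation}\label{eq:conc}
\E|\lambda_\alpha(S^i)-(1-i\eta)\lambda(\alpha)|\le2\ell^{-7}.
\end{equation}

Now take $\alpha=\ep$. Lemma \ref{lem:systems}(c) gives
\[
\E B_{F_1\odot F_1'/T}(F_1,F_1')\ge\frac{\gamma\|w_{\bu'}\|^2}{4T}\ge\frac{cd}\ell,
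\]
while Lemma \ref{lem:systems}(a) gives $\E\cF_\ep(F_1)\le Cd$. Since $F_1$ and $F_1'$ are independent, Cauchy--Schwarz yields $(\E\|B_1^\circ\|^2)^{1/2}\ge c/\ell$. The same then holds for $\|B_1\|=\max\lambda^+(\pm B_1)$. The variance bound of Lemma \ref{lem:max} now shows that $\lambda(\ep)\ge c/\ell$. Property (a) follows from \eqref{eq:conc}, Markov's inequality and a union bound over $\mathcal A$.

For (b), the exponents have the form required by Lemma \ref{lem:hide}, with
\[
A_e=-\frac\sigma{2T}\bigl(\bu'(x)(\nabla_e\bu')^\top+(\nabla_e\bu')\bu'(x)^\top\bigr).
\]
Here $\|A_e\|\le C\sigma\kappa\le\ell^{-400}$. For a unit vector $a$,
\[
\sum_e\mu_e|A_ea|^2\le C\sigma^2\,\mathcal G(a\cdot\bu')/\cK\le\ell^{-400}.
\]
So that lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Call a realization of $S^i$ \emph{good} if it satisfies Proposition \ref{prop:priors}(a).

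\emph{Choice of scale.} At the largest $\alpha\in\mathcal A$ we have $\cE_\alpha\ge\cE/4$. For good $S$ we have $|B_S(v,v)|\le\ell^3\cM(v)\le C\ell^3\kappa\cE(v)$. So $\lambda(\alpha)\le2\ell^{-3}\lambda(\ep)$ at that scale. Since $(1-1/\ell)^{2\ell}\ge1/10$, there is a first $\alpha$ with $2\alpha\in\mathcal A$ and $\lambda(2\alpha)\le(1-1/\ell)\lambda(\alpha)$, and it satisfies $\lambda(\alpha)\ge\lambda(\ep)/10$. Fix this $\alpha$, and put
\[
\Delta=2\alpha,\qquad\sigma=(1+\eta/2)/\lambda(\alpha)\le\ell^{250}.
\]
For good realizations,
\begin{equation}\label{eq:three}
\lambda_\alpha(\sigma S^0)\ge1+\frac\eta3,\qquad
1-\eta\le\lambda_\alpha(\sigma S^1)\le1-\frac\eta3,\qquad
\lambda_\Delta(\sigma S^i)\le1-\frac3{4\ell}.
\end{equation}

\emph{The perturbed chains.} Put $Q_e^0=Q_e(1+\nu_e)$ for $x\ne y$. Choose the diagonal entries so that $\sum_yQ_e^0=\sum_yQ_e(1-\nu_e)$ for each $x$. Since $\nu_e\le C\kappa$ and $P$ is lazy, $Q_e^0=(1+O(\kappa))Q_e$ for every $e$. For good $S$, define
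\[
Q_e'=Q_e^0\exp(\sigma S(x,y)),\qquad\pi'(x)=\sum_yQ_e',\qquad P'(x,y)=Q_e'/\pi'(x).
\]
The chain $P'$ is reversible, and $Q_e'=(1+O(\ell^{253}\kappa))Q_e$. So $P'$ meets the first condition in the definition of $\mathcal N$. Its gap is $\gamma'=\min_{v\in\cH\setminus\{0\}}\cE'(v)/\Var'(v)$, where
\[
\cE'(v)=\tfrac12\sum_eQ_e'(\nabla_ev)^2,\qquad\Var'(v)=\pi'(v^2)-\pi'(v)^2/\pi'(1).
\]
Here $\pi'(v)=\sum_x\pi'(x)v(x)$, and $\Var'(v)=(1+O(\ell^{253}\kappa))\|v\|^2$.

For $\varrho\in\{\alpha,\Delta\}$, put $\cE'_\varrho=\cE'-(1-\varrho)\gamma\Var'$. We claim that
\begin{equation}\label{eq:linear}
|\cE'_\varrho(v)-\cF_\varrho(v)+B_{\sigma S}(v,v)|\le\ell^{-10}\cF_\varrho(v)\qquad(v\in\cH).
\end{equation}
Indeed, $Q_e'=Q_e^0+\sigma S(x,y)Q_e+O(\ell^{506}\kappa)\nu_eQ_e$, and hence
\[
\cE'(v)-\gamma\pi'(v^2)=\cE(v)-\gamma\|v\|^2+\cM(v)-B_{\sigma S}(v,v)+O(\ell^{506}\kappa)\cM(v).
\]
Next, $\varrho\gamma\pi'(v^2)=\varrho\gamma\|v\|^2+O(\ell^{253}\kappa)\cE_\varrho(v)$. Finally, $|\pi'(x)-\pi(x)|\le C\ell^{253}\sum_yQ_e\nu_e$, so Cauchy--Schwarz gives $\gamma\pi'(v)^2\le C\ell^{506}\kappa\cM(v)$. These three estimates prove \eqref{eq:linear}.

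\emph{The gaps.} Combine \eqref{eq:three} and \eqref{eq:linear}. For $S^0$, the form $\cE'_\alpha$ takes a negative value. For $S^1$, it is at least $(\eta/4)\cF_\alpha$. Therefore
\begin{equation}\label{eq:sep}
\gamma'<(1-\alpha)\gamma\quad\text{for }S^0,\qquad\gamma'\ge(1-\alpha+\eta\alpha/5)\gamma\quad\text{for }S^1 .
\end{equation}
In both cases $\cE'_\Delta\ge\cF_\Delta/(2\ell)\ge\cE_\ep/(2\ell)$, so $\gamma'\ge(1-\Delta)\gamma$.

To see that $\gamma'\le\gamma$ for $S^1$ as well, let $v$ attain $\lambda_\alpha(\sigma S^1)$. By \eqref{eq:three},
\[
(1-\eta)\cF_\alpha(v)\le\Bigl(1-\frac3{4\ell}\Bigr)\bigl(\cF_\alpha(v)+\alpha\gamma\|v\|^2\bigr).
\]
Thus $\cF_\alpha(v)\le2\ell\alpha\gamma\|v\|^2$, and $\cE'_\alpha(v)\le2\eta\cF_\alpha(v)\le\alpha\gamma\Var'(v)$. This gives $\gamma'\le\gamma$.

\emph{The bound on $T_\Delta(P')$.} The quantity $h$ is comparable to the largest commute time. So Rayleigh monotonicity gives $h(P')\le Ch$. Let $K'$ be the kernel $K_\Delta$ of the chain $P'$, and let $\bar\pi=\pi'/\pi'(1)$. For a signed measure $\mu$,
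\begin{align*}
\sum_{x,y}\mu(x)K'(x,y)\mu(y)&=\sup_{v\in\cH}\frac{\pi'(1)\,(\mu(v)-\mu(1)\bar\pi(v))^2}{\cE'(v)-(1-\Delta)\gamma'\Var'(v)}\\
&\le C\ell\,\sup_{v\in\cH}\frac{\mu(v)^2+\mu(1)^2\|v\|^2}{\cE_\ep(v)} .
\end{align*}
So $0\preceq K'\preceq C\ell(K_\ep+\mathbf 1/(\ep\gamma))$ as matrices. By the Schur product theorem, entrywise squaring preserves this order. Also $\bar\pi\le2\pi$, and $\rho\ge(\ep\gamma)^{-2}$ by taking $v=1$ in the formula for $\rho(z)$. It follows that $\rho_\Delta(P')\le C\ell^2\rho$. Hence $T_\Delta(P')\le C\ell^2T$, and $P'\in\mathcal N$.

\emph{Reduction to testing.} We may take $t=\lfloor T/\cK\rfloor\ge\cK h$. Suppose that $\hat\gamma$ has relative error at most $\Delta/\cK$ with probability at least $0.6$, for every $P'\in\mathcal N$.

Consider the counts of Proposition \ref{prop:priors}(b) with $\mu_e=8tQ_e^0$. For each $x$, make a stack that contains each $y$ as many times as the count of $(x,y)$, in uniformly random order. Given $S$ and the stack sizes, the entries are independent with laws $P'(x,\cdot)$. Run a walk that reads its successive moves out of $x$ from the stack at $x$.

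If $S$ is good, the stack at $x$ has Poisson size with mean at least $7t\pi(x)$. By Lemma \ref{lem:visits} and a Poisson tail bound, the walk then agrees with $t$ steps of $P'$ except with probability $0.01$. Apply $\hat\gamma$ to the walk, and compare the result with $(1-\alpha+\eta\alpha/10)\gamma$. By \eqref{eq:sep}, this identifies $i$ with probability at least $0.58$, for both $i=0$ and $i=1$. That contradicts Proposition \ref{prop:priors}(b).
\end{proof}

It remains to treat the range in which $T_\ep$ is comparable to $h$. As in the lower bound of \cite{HKS}, we slow the chain down at a state that is hard to reach.

\begin{prop}\label{prop:hit}
For every irreducible reversible $P$ there is a reversible $P'$, differing from $P$ in one row, with $\gamma(P')\le2\gamma/3$ and $h(P')\le Ch$, such that the following holds. If $X_0\sim\pi$ and $t\le h/6$, then every estimator has relative error greater than $1/6$ with probability at least $c$, under one of $P$ and $P'$.
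\end{prop}

\begin{proof}
Add a loop of conductance $1$ at a state $x$ to the conductances $Q_e$. This doubles all commute times, and the new gap is
\[
\gamma(P')=\min_{v\in\cH\setminus\{0\}}\frac{\cE(v)}{\|v\|^2+v(x)^2/2}.
\]
Note that $\max_vv(x)^2/\cE(v)=\E_\pi\tau_x$. If $\gamma h\ge3$, choose $x$ with $\E_\pi\tau_x=h$. Otherwise choose $x$ with $f_2(x)^2\ge1$. In both cases $\gamma(P')\le2\gamma/3$ and $\E_\pi\tau_x\ge h/3$.

By \eqref{eq:kac} and the Paley--Zygmund inequality, $\P_\pi(\tau_x>h/6)\ge c$. The two chains can be coupled to agree until $\tau_x$, and no number is within relative error $1/6$ of both gaps.
\end{proof}

\begin{rmk}
The bounds match only up to powers of logarithms, and the exponent in $\cK$ has not been optimized. We do not determine the local rate up to a constant factor. Laziness is assumed only in Theorem \ref{thm:lower}.
\end{rmk}

\end{document}
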